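\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\e}{\varepsilon}

\title{Mass-supercritical normalized solutions in exterior domains:\\ a short existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Appolloni and Molle proved that the mass-supercritical equation $-\Delta u+\lambda u=u^{p-1}$ in an exterior domain $\Omega$ has a positive solution with $\|u\|_{L^2}=m$ and constrained Morse index at most $N+1$, if $\R^N\setminus\Omega$ is small or $m$ is large. We give a short proof, which consists of one contraction argument and the choice of an extremum point of a function on $\R^N$. It needs neither the smoothness of $\Omega$ nor their Liouville-type hypotheses, and it always gives $\lambda>0$.
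\end{abstract}

\section{Introduction}

This note concerns positive weak solutions of
\begin{equation}\label{Pm}\tag{$P_m$}
\begin{cases}
-\Delta u+\lambda u=|u|^{p-2}u\quad\text{in }\Omega,\\
\lambda\in\R,\qquad u\in S_m:=\{u\in H^1_0(\Omega):\ \|u\|_{L^2}=m\}.
\end{cases}
\end{equation}
Throughout, $N\ge3$, $2+\frac4N<p<\frac{2N}{N-2}$, $m>0$, and $\Omega\subset\R^N$ is an exterior domain, that is, a connected open set with bounded complement.

A solution gives a standing wave $e^{i\lambda t}u(x)$ of the focusing Schr\"odinger equation outside an obstacle. Its conserved mass is prescribed and its frequency is unknown. In variational terms, $u$ is a critical point on $S_m$ of
\[
I(u)=\frac12\int|\nabla u|^2\,dx-\frac1p\int|u|^p\,dx ,
\]
and $\lambda$ is the Lagrange multiplier.

\smallskip

The study of exterior domains at fixed frequency goes back to Benci and Cerami \cite{BC}. With prescribed mass and $p<2+\frac4N$, the problem was treated in \cite{ZZ,LM}. For $p>2+\frac4N$ the energy is unbounded below on $S_m$, and the dilations used by Jeanjean \cite{Je} in $\R^N$ do not preserve $\Omega$. Song and Hajaiej \cite{SH} found the mass threshold for positive radial solutions outside a ball. Chang and Li \cite{CL} obtained mountain pass solutions of small mass when the nonlinearity carries a decaying weight.

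For \eqref{Pm} without symmetry, existence is due to Appolloni and Molle \cite{AM}, and we know of no other proof. They combine the linking construction of \cite{BMRV}, the monotonicity trick with Morse index information of \cite{BCJS}, the splitting lemma of \cite{BC}, and a blow-up analysis modelled on \cite{EP}.

\smallskip

We use none of these tools. After a dilation, a small obstacle and a large mass are the same situation: the mass is that of the ground state $U$ in $\R^N$, and the hole is small. We regard $\lambda$ as an unknown and add to the Lagrangian a quadratic penalty that pins the solution near $U(\cdot-y)$. For each $y\in\R^N$, a contraction gives a critical point of the penalized Lagrangian. The critical value has a finite limit as $|y|\to\infty$, so it has an extremum at some $y$, and there the penalty vanishes. No expansion or sign information on this critical value is needed. Beyond textbook analysis, we use only the classical properties of $U$ recalled in Section \ref{S2}. Among them is its nondegeneracy, whereas \cite{AM} relies on its uniqueness.

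The ideas have well-known precedents. The scheme is a variant of the variational Lyapunov--Schmidt method of Ambrosetti and Badiale \cite{AB,AMa}, where a reduced function with a limit at infinity is used in the same way. The penalty, a gauge-fixing term of the kind commonly used to remove zero modes, replaces the usual splitting along the kernel. For normalized solutions, Ackermann and Weth \cite{AW} applied the contraction principle to the gradient of the Lagrangian in a periodic problem, and Pellacci, Pistoia, Vaira and Verzini \cite{PPVV} constructed concentrating solutions by reduction. Finally, we treat $H^1_0(\Omega)$ as a Galerkin subspace of $H^1(\R^N)$, as in the approximation theory of nonsingular solutions \cite{BRR}. This is why the geometry of $\partial\Omega$ plays no role.

\medskip

The Morse indices are those of \cite{AM}.

\begin{definition}
For a solution $(u,\lambda)$ of \eqref{Pm}, set
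\[
Q_{u,\lambda}(\varphi)=\int\big(|\nabla\varphi|^2+\lambda\varphi^2-(p-1)|u|^{p-2}\varphi^2\big)\,dx .
\]
The \emph{Morse index} $i(u)$ is the supremum of the dimensions of the subspaces of $H^1_0(\Omega)$ on which $Q_{u,\lambda}$ is negative definite. The \emph{constrained Morse index} $\widetilde i(u)$ is defined in the same way with subspaces of $T_uS_m=\{\varphi\in H^1_0(\Omega):\int u\varphi\,dx=0\}$. In particular, $\widetilde i(u)\le i(u)$.
\end{definition}

Put
\[
m_0:=\|U\|_{L^2},\qquad \sigma:=\frac N2-\frac2{p-2}>0 .
\]
The first result deals with a fixed mass.

\begin{theorem}\label{T1}
There is $\varrho_0=\varrho_0(N,p)>0$ with the following property. Let $m>0$ and $\varrho_m:=\varrho_0\,(m/m_0)^{1/\sigma}$. If $\R^N\setminus\Omega\subseteq B_{\varrho_m}(0)$, then \eqref{Pm} has a positive solution $u$ with
\[
\lambda>0\qquad\text{and}\qquad\widetilde i(u)\le i(u)\le N+1 .
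\]
\end{theorem}

The second deals with a fixed domain.

\begin{theorem}\label{T2}
For every exterior domain $\Omega$ there is $m_\Omega>0$ such that, for all $m>m_\Omega$, problem \eqref{Pm} has a positive solution $u$ with $\lambda>0$ and $\widetilde i(u)\le i(u)\le N+1$.
\end{theorem}

\begin{remark}
These statements contain the two main theorems of \cite{AM}. There it is also assumed that $\Omega$ is smooth and that $\Delta u+u^{p-1}=0$ has no nontrivial nonnegative solution in $H^1_0(\Omega)$ of Morse index at most $N+2$ (and, in the first theorem, of mass less than $m$). Moreover, the first theorem of \cite{AM} gives only $\lambda\ge0$. We do not address whether \eqref{Pm} is solvable for every pair $(\Omega,m)$.
\end{remark}

Section \ref{S2} introduces the penalized Lagrangian, and Section \ref{S3} constructs its critical points. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S4} and \ref{S5}.

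\section{Notations, ground state and penalized Lagrangian}\label{S2}

\textbf{Notations.}
\begin{itemize}
\item $B_\varrho=B_\varrho(0)$, $\Omega^c=\R^N\setminus\Omega$ and $u^\pm=\max\{\pm u,0\}$. Integrals are over $\R^N$, and $|\cdot|_2$ is the $L^2$ norm.
\item $H=H^1(\R^N)$, with $\|u\|^2=|\nabla u|_2^2+|u|_2^2$. Extension by zero makes $H^1_0(\Omega)$ a closed subspace of $H$.
\item $X=H\times\R$, with the product scalar product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Gradients and Hessians of functionals on $X$ refer to this scalar product.
\item $\tau_y(u,\lambda)=(u(\cdot-y),\lambda)$ for $y\in\R^N$. This is a linear isometry of $X$ onto itself.
\end{itemize}

Let $U\in H$ be the positive radial solution of $-\Delta U+U=U^{p-1}$. It is smooth and decays exponentially, together with its first and second derivatives \cite{BL,Kw}. The bilinear form of the linearized equation is
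\[
q(\varphi,\psi)=\int\big(\nabla\varphi\cdot\nabla\psi+\varphi\psi-(p-1)U^{p-2}\varphi\psi\big)\,dx,\qquad\varphi,\psi\in H.
\]
We quote two classical facts \cite{We,Kw}. Short proofs are given in \cite[Lemmas 2.1 and 2.2]{CGNT}.
\begin{itemize}
\item[(U1)] $q(\varphi,\psi)=0$ for all $\psi\in H$ if and only if $\varphi=a\cdot\nabla U$ for some $a\in\R^N$.
\item[(U2)] $q(\varphi,\varphi)\ge0$ whenever $\int U^{p-1}\varphi\,dx=0$.
\end{itemize}
Since $U$ is bounded and vanishes at infinity, $q$ is represented on $H$ by $\Id-C$, with $C$ compact and self-adjoint. By (U1) and (U2), $\Id-C$ has at most $N+1$ nonpositive eigenvalues, counted with multiplicity. Its spectrum can accumulate only at $1$. Hence there are $c>0$ and a subspace $Y\subset H$ such that
\begin{equation}\label{coer}
\operatorname{codim}Y\le N+1,\qquad q(\varphi,\varphi)\ge c\|\varphi\|^2\quad\forall\varphi\in Y.
\end{equation}

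Let $W=\frac2{p-2}U+x\cdot\nabla U\in H$. Differentiating at $\lambda=1$ the equation satisfied by $\lambda^{1/(p-2)}U(\sqrt\lambda\,x)$ gives the first of the identities
\begin{equation}\label{W}
q(\varphi,W)=-2\int U\varphi\,dx\quad\forall\varphi\in H,\qquad\qquad\int UW\,dx=-\sigma m_0^2\ne0 .
\end{equation}
The second follows by integration by parts. Also, since $U$ is radial,
\begin{equation}\label{rad}
\int U\nabla U\,dx=0,\qquad\int\partial_iU\,\partial_jU\,dx=\kappa\,\delta_{ij},\qquad\text{where }\kappa:=\tfrac1N|\nabla U|_2^2 .
\end{equation}

\medskip

We work with the mass $m_0$ until the last step of Section \ref{S4}. Define the Lagrangian
\[
J(u,\lambda)=\frac12\int|\nabla u|^2\,dx+\frac\lambda2\Big(\int u^2\,dx-m_0^2\Big)-\frac1p\int(u^+)^p\,dx .
\]
It is of class $C^2$ on $X$, because $2<p<\frac{2N}{N-2}$. For $y\in\R^N$ put $U_y=U(\cdot-y)$, $z_y=(U_y,1)$, and
\[
b_y(u)=\int u\,\nabla U_y\,dx\in\R^N,\qquad J_y(u,\lambda)=J(u,\lambda)+\frac12|b_y(u)|^2 .
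\]
Then $J_y\circ\tau_y=J_0$. Moreover $\nabla J_y(z_y)=0$, since $\nabla J(z_y)=0$ and $b_y(U_y)=0$. As $U\in H^2(\R^N)$, the map $y\mapsto\nabla U_y$ is $C^1$ with values in $L^2$. Therefore $J_y(w)$ and $\nabla J_y(w)$ are $C^1$ functions of $(y,w)\in\R^N\times X$.

\begin{lemma}\label{L1}
The Hessian $A:=J_0''(z_0)$ is invertible on $X$, and $K:=\Id-A$ is compact.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{A}
\big\langle A(\varphi,\nu),(\psi,\theta)\big\rangle=q(\varphi,\psi)+\nu\int U\psi\,dx+\theta\int U\varphi\,dx+b_0(\varphi)\cdot b_0(\psi).
\end{equation}
So $K$ differs from $(\varphi,\nu)\mapsto(C\varphi,0)$ by an operator of finite rank, and is compact. By the Fredholm alternative, it suffices to prove that $A$ is injective.

Let $A(\varphi,\nu)=0$. We use three choices of $(\psi,\theta)$ in \eqref{A}. The choice $(0,1)$ gives $\int U\varphi\,dx=0$. The choice $(\partial_jU,0)$, $j=1,\dots,N$, gives $b_0(\varphi)=0$, by (U1) and \eqref{rad}. The choice $(W,0)$ then gives $\nu=0$, by \eqref{W}. Thus $q(\varphi,\cdot)=0$, and $\varphi=a\cdot\nabla U$ by (U1). Finally $\kappa a=b_0(\varphi)=0$, so $\varphi=0$.
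\end{proof}

Let $M=\|A^{-1}\|$. By continuity of $J_0''$, we can fix $r>0$, depending only on $N$ and $p$, such that
\begin{equation}\label{r}
r<\min\{1,\sqrt\kappa\},\qquad\|J_0''(w)-A\|\le\min\Big\{\frac1{4M},\frac c2\Big\}\quad\text{whenever }\|w-z_0\|\le r .
\end{equation}

\section{Solving the penalized problem}\label{S3}

Let $V=H^1_0(\Omega)\times\R$, let $P$ be the orthogonal projection of $X$ onto $V$, and let $P^\perp=\Id-P$. We measure the effect of the obstacle by
\[
\e_\Omega(y):=\|P^\perp z_y\|+\|P^\perp\tau_yK\|,
\]
where the last term is an operator norm.

\begin{lemma}\label{L2}
\begin{itemize}
\item[(i)] For every exterior domain $\Omega$, $\e_\Omega(y)\to0$ as $|y|\to\infty$.
\item[(ii)] $\sup\{\e_\Omega(y):\ y\in\R^N,\ \Omega^c\subseteq B_\varrho\}\to0$ as $\varrho\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $\{z_0\}\cup\{Kw:\|w\|\le1\}$ is relatively compact in $X$. For each $\delta>0$, it is therefore covered by finitely many balls of radius $\delta$ with centres in $C_c^\infty(\R^N)\times\R$. Since $\|P^\perp\tau_y\|\le1$, it is enough to prove (i) and (ii) with $\e_\Omega(y)$ replaced by
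\[
\|P^\perp\tau_y(\varphi,\nu)\|=\operatorname{dist}\big(\varphi(\cdot-y),H^1_0(\Omega)\big),
\]
for a fixed $\varphi\in C_c^\infty(\R^N)$.

This distance is zero for large $|y|$, which proves (i). For (ii), fix $\chi\in C_c^\infty(\R^N)$ with $\chi=1$ on $B_2$, and put $\chi_\varrho=\chi(\cdot/\varrho)$. If $\Omega^c\subseteq B_\varrho$, then $(1-\chi_\varrho)\varphi(\cdot-y)\in C_c^\infty(\Omega)$. Hence, for $\varrho\le1$, the distance is at most
\[
\|\chi_\varrho\,\varphi(\cdot-y)\|\le C_\varphi\|\chi_\varrho\|\le C_\varphi\|\chi\|\,\varrho^{(N-2)/2},
\]
where $C_\varphi$ depends only on the $C^1$ norm of $\varphi$.
\end{proof}

By (ii), we can fix $\varrho_0=\varrho_0(N,p)>0$ such that
\begin{equation}\label{rho0}
\e_\Omega(y)\le\frac r{4M}\qquad\text{for all }y\in\R^N,\text{ whenever }\Omega^c\subseteq B_{\varrho_0}.
\end{equation}

\begin{proposition}\label{P1}
Let $\Omega^c\subseteq B_{\varrho_0}$. There is a $C^1$ map $\R^N\ni y\mapsto w_y\in V$ such that $w_y$ is a critical point of $J_y|_V$ and
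\begin{equation}\label{est}
\|w_y-z_y\|\le2M\e_\Omega(y)\le\frac r2 .
\end{equation}
\end{proposition}

\begin{proof}
The critical points of $J_y|_V$ are exactly the zeros $w\in X$ of the $C^1$ map
\[
E(y,w):=P^\perp w+P\,\nabla J_y(w).
\]
Let $\mathcal B_y$ be the closed ball of $X$ with centre $z_y$ and radius $r$. Let $A_y:=J_y''(z_y)=\tau_yA\tau_{-y}$, so that $\|A_y^{-1}\|=M$ and $\Id-A_y=\tau_yK\tau_{-y}$. Then $E(y,z_y)=P^\perp z_y$, and
\[
\partial_wE(y,w)-A_y=P^\perp\tau_yK\tau_{-y}+P\big(J_y''(w)-A_y\big).
\]
For $w\in\mathcal B_y$, each term on the right has norm at most $\frac1{4M}$, by \eqref{rho0} and \eqref{r}. Hence $G_y(w):=w-A_y^{-1}E(y,w)$ satisfies
\[
\|G_y'(w)\|\le\frac12\quad\text{on }\mathcal B_y,\qquad\quad\|G_y(z_y)-z_y\|\le M\e_\Omega(y)\le\frac r4 .
\]
So $G_y$ is a contraction of $\mathcal B_y$ into itself. Its fixed point $w_y$ is the only zero of $E(y,\cdot)$ in $\mathcal B_y$, and it satisfies \eqref{est}.

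The operator $\partial_wE(y,w_y)=A_y(\Id-G_y'(w_y))$ is invertible. Near any $y_0$, the implicit function theorem thus gives a $C^1$ branch of zeros of $E$ through $w_{y_0}$. By \eqref{est} and the continuity of $y\mapsto z_y$, this branch lies in $\mathcal B_y$ for $y$ close to $y_0$. By uniqueness, it coincides with $y\mapsto w_y$.
\end{proof}

\section{Removal of the penalty and proof of Theorem \ref{T1}}\label{S4}

\emph{Proof of Theorem \ref{T1}.} In Steps 1--4 we take $m=m_0$, so that $\Omega^c\subseteq B_{\varrho_0}$. With $w_y$ as in Proposition \ref{P1}, we consider the $C^1$ function
\[
F(y):=J_y(w_y),\qquad y\in\R^N .
\]

\noindent\textbf{Step 1.} \emph{$F$ has a critical point.}

\smallskip

By \eqref{est} and Lemma \ref{L2}(i), $\tau_{-y}w_y\to z_0$ as $|y|\to\infty$. Hence $F(y)=J_0(\tau_{-y}w_y)\to J_0(z_0)$. A continuous function on $\R^N$ with a finite limit at infinity attains its maximum or its minimum. So $\nabla F(\bar y)=0$ for some $\bar y$. We write $w_{\bar y}=(u,\lambda)$ and $b=b_{\bar y}(u)$.

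\medskip

\noindent\textbf{Step 2.} \emph{$b=0$.}

\smallskip

The derivatives $\partial_{y_j}w_y$ belong to $V$, and $w_y$ is critical for $J_y|_V$. Thus only the explicit dependence of the penalty on $y$ contributes to $\nabla F$:
\[
0=\partial_jF(\bar y)=-\,b\cdot\int u\,\partial_j\nabla U_{\bar y}\,dx=\int\partial_ju\;(b\cdot\nabla U_{\bar y})\,dx .
\]
The integration by parts is on $\R^N$ and produces no boundary term. Multiply by the $j$-th component of $b$ and sum over $j$. Since $|b\cdot\nabla U_{\bar y}|_2=\sqrt\kappa\,|b|$ by \eqref{rad}, and $\|u-U_{\bar y}\|\le r$, we get
\[
0=\int(b\cdot\nabla U_{\bar y})^2\,dx+\int\big(b\cdot\nabla(u-U_{\bar y})\big)(b\cdot\nabla U_{\bar y})\,dx\ge(\kappa-r\sqrt\kappa)\,|b|^2 .
\]
As $r<\sqrt\kappa$, it follows that $b=0$.

\medskip

\noindent\textbf{Step 3.} \emph{$u$ is a positive solution of $(P_{m_0})$, and $\lambda>0$.}

\smallskip

By Step 2, the differential of the penalty vanishes at $(u,\lambda)$. So $(u,\lambda)$ is a critical point of $J|_V$, which means that
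\[
u\in H^1_0(\Omega),\qquad-\Delta u+\lambda u=(u^+)^{p-1}\ \text{ in }\Omega,\qquad|u|_2=m_0 .
\]
By \eqref{est}, $|\lambda-1|<\frac12$. Testing the equation with $u^-$ gives $|\nabla u^-|_2^2+\lambda|u^-|_2^2=0$, so $u\ge0$. Since $u\not\equiv0$ and $\Omega$ is connected, interior regularity and the strong maximum principle give $u>0$ in $\Omega$.

\medskip

\noindent\textbf{Step 4.} \emph{$i(u)\le N+1$.}

\smallskip

The point $w=\tau_{-\bar y}(u,\lambda)$ lies within distance $r$ of $z_0$. The Hessian of the penalty is constant, so it cancels in $J_0''(w)-A$. Hence, for $\varphi\in Y$, \eqref{coer} and \eqref{r} give
\[
Q_{u,\lambda}\big(\varphi(\cdot-\bar y)\big)=q(\varphi,\varphi)+\big\langle(J_0''(w)-A)(\varphi,0),(\varphi,0)\big\rangle\ge\frac c2\|\varphi\|^2 .
\]
Thus $Q_{u,\lambda}$ is positive definite on a subspace of $H$ of codimension at most $N+1$. Every $(N+2)$-dimensional subspace of $H^1_0(\Omega)$ meets this subspace nontrivially, and the claim follows.

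\medskip

\noindent\textbf{Step 5.} \emph{Arbitrary mass.}

\smallskip

Let $m>0$ and $\mu=(m/m_0)^{1/\sigma}$. If $\Omega^c\subseteq B_{\varrho_m}=B_{\mu\varrho_0}$, then Steps 1--4 apply to the domain $\mu^{-1}\Omega$ and give a solution $(v,\lambda')$ of mass $m_0$ there. Set
\[
u(x)=\mu^{-\frac2{p-2}}\,v(x/\mu),\qquad\lambda=\mu^{-2}\lambda'>0 .
\]
Then $u\in H^1_0(\Omega)$ is positive, $-\Delta u+\lambda u=u^{p-1}$ in $\Omega$, and $|u|_2=\mu^\sigma m_0=m$. Finally, $Q_{u,\lambda}(\varphi(\cdot/\mu))=\mu^{N-2}Q_{v,\lambda'}(\varphi)$ for all $\varphi\in H^1_0(\mu^{-1}\Omega)$. Therefore $\widetilde i(u)\le i(u)=i(v)\le N+1$. \qed

\section{Proof of Theorem \ref{T2}}\label{S5}

Choose $\bar\varrho>0$ with $\Omega^c\subseteq B_{\bar\varrho}$, and put $m_\Omega:=m_0\,(\bar\varrho/\varrho_0)^\sigma$. Since $\sigma>0$, every $m>m_\Omega$ satisfies $\varrho_m>\bar\varrho$, and Theorem \ref{T1} applies. \qed

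\end{document}
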